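\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\ph}{\vartheta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Irrationality of Cheeger's formula]{Eta invariants of triangulated
$3$-manifolds and the irrationality of Cheeger's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

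\begin{abstract}
Cheeger expressed the $L$-classes of a triangulated manifold through the eta
invariants of the links of its simplices. It has been an open question whether
the resulting cycles are rational. We show that they are not. We compute, modulo
$\Q$, the eta invariant of every equilateral triangulated $3$-manifold in terms of
the Belyi maps of its vertex links. The invariant is either rational or
transcendental, and for an explicit $3$-sphere it equals
$\frac1\pi\arctan(\sqrt3/5)$ modulo $\Q$. The proof rests on the locality of heat
asymptotics along the singular strata and on a comparison of two branched coverings
with the same local structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

\subsection{The eta invariant of a triangulated $3$-manifold}
Let $K$ be a closed oriented combinatorial $3$-manifold. Fix a regular tetrahedron
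of edge length $\ell$ in the unit sphere $S^3$ and identify every tetrahedron of $K$
with it. The resulting metric $g_\ell$ has constant curvature away from the
$1$-skeleton. It has cone singularities along the edges, and these meet in
singularities of depth two at the vertices.

By work of Cheeger \cite{Ch1,Ch2}, the operator $B=\pm *d$ is self-adjoint on square
integrable $1$-forms and its non-zero spectrum is discrete. The function
\begin{equation}\label{eta}
\sum_{\lambda\ne0}\sign(\lambda)\,|\lambda|^{-s}
=\frac1{\Gamma((s+1)/2)}\int_0^\infty t^{(s-1)/2}\,\Tr\big(Be^{-tB^2}\big)\,dt
\end{equation}
is regular at $s=0$, and its value there is the eta invariant $\eta(K,g_\ell)$. We fix
the sign of $B$ so that the signature theorem of Atiyah, Patodi and Singer \cite{APS},
for a smooth $4$-manifold $W$ with a product collar, reads
\begin{equation}\label{APS}
\sign(W)=\frac13\int_Wp_1-\eta(\partial W).
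\end{equation}

\subsection{Cheeger's combinatorial formula for the $L$-classes}
Let $M$ be a closed oriented combinatorial $n$-manifold, and give it the piecewise
flat metric in which all edges have length one. The link of each simplex is then a
piecewise spherical manifold. Cheeger \cite[\S9]{Ch2} proved that the chain
\begin{equation}\label{cycle}
c_k(M)=\sum_{\dim\sigma=n-4k}\eta(\Lk\sigma)\,\sigma
\end{equation}
is a cycle which, up to a conventional sign, is Poincar\'e dual to the Hirzebruch
class $L_k(M)$. For $k=1$ the links carry the metric $g_\ell$ with
$\cos\ell=1/(n-2)$.

The homology class of \eqref{cycle} is rational, and rational local formulae for it
exist by Levitt and Rourke \cite{LR}. Explicit rational formulae for Pontryagin
classes were given by Gabrielov, Gelfand and Losik \cite{GGL}, by Gelfand and
MacPherson \cite{GM} and by Gaifullin \cite{Ga1}. Cheeger's coefficients, on the
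other hand, are defined by spectra, and it has remained unknown whether the cycle
\eqref{cycle} is itself rational; see the discussion in \cite{Ga1,Ga2}.

The question cannot be decided from the cycle condition. Adding to $\eta(K)$ a sum
$\sum_vF(\Lk v)$, where $F$ is any real function on triangulated $2$-spheres that
changes sign with the orientation, alters $c_1(M)$ only by a boundary. Some analysis
at the vertices of $K$ is therefore unavoidable. Index theory on spaces with iterated
singularities is by now well developed \cite{AGR,PV2}, and the contribution of a
closed edge in a $4$-manifold is known explicitly \cite{AL}. We are not aware of an
earlier evaluation of the vertex contribution needed here.

\subsection{Locality and rho invariants}
Our method comes from the treatment of rho invariants on edge spaces by Piazza and
Vertman \cite[\S\S3.3, 10, 11]{PV}. They show that the interior and edge terms of the
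heat asymptotics are local along the strata and see a flat bundle or a covering only
through its rank. These terms cancel in a difference of two eta invariants. As a
result the difference exists and is stable under changes of the metric, even when the
individual terms cannot be computed.

We apply this principle twice. First, locality reduces the variation of $\eta$ to
models at the edges and the vertices, where it can be shown to vanish. Second,
$K$ and its mirror image are branched coverings of one space, with the same degree and
the same ramification along the edges, so that $2\eta(K)$ is a kind of rho invariant.
In contrast to \cite{PV}, these coverings are ramified along the singular set.
The interior and edge terms still cancel, but a term survives at each vertex. The
theorems of \cite{PV} do not cover our singularities, and we prove the required
estimates directly.

\subsection{Statement of the main results}
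Let $S$ be an oriented triangulated $2$-sphere. Making each triangle Euclidean and
equilateral turns $S$ into a Riemann surface. Choose a holomorphic coordinate
$\zeta:S\to\C\cup\{\infty\}$ such that $\infty$ is not a vertex. Let $p_j\in\C$ be the
vertices, let $n_j$ be their valences, and put $k_j=n_j/6-1$. The flat metric is
$|\psi|^2$ for the multivalued differential
\[
\psi=C\prod_j(\zeta-p_j)^{k_j}\,d\zeta ,
\]
where we choose the constant $C$ so that $\psi$ has argument in $\pi\Q$ on the tangent
vectors of the edges. Let $v_j\in\C^*$ be the direction of an edge issuing from $p_j$.
We define the \emph{phase} of $S$ by
\begin{equation}\label{phase}
\ph(S)=2\arg C+\sum_jk_j\arg v_j\ \in\R/\pi\Q .
\end{equation}
It does not depend on the choices made. Our first main result computes the eta
invariant modulo $\Q$. The link of a vertex is oriented as the boundary of its star.

\begin{thm}\label{main1}
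For every closed oriented combinatorial $3$-manifold $K$ and every $\ell$,
\[
\eta(K,g_\ell)\equiv\frac1{6\pi}\sum_{v}\ph(\Lk v)\pmod\Q ,
\]
where $v$ runs over the vertices of $K$. The number $\eta(K,g_\ell)$ is either rational
or transcendental. It is rational if every vertex link has an orientation reversing
automorphism.
\end{thm}

Our second main result shows that transcendental values do occur.

\begin{thm}\label{main2}
The following holds for every $\ell$.
\begin{enumerate}
\item[(i)] There is an explicit combinatorial $3$-sphere $K$ with
\[
\eta(K,g_\ell)\equiv\frac1\pi\arctan\frac{\sqrt3}{5}\pmod\Q ,
\]
and this number is transcendental.
\item[(ii)] Some combinatorial $3$-sphere with $18$ vertices has a transcendental eta
invariant.
\item[(iii)] The eta invariants of combinatorial $3$-spheres span an infinite
dimensional vector space over $\Q$.
\end{enumerate}
\end{thm}

This answers the rationality question, and it identifies the irrational part of the
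cycle.

\begin{cor}\label{main3}
Every closed oriented PL manifold of dimension $n\ge4$ has a combinatorial
triangulation $M$ for which Cheeger's cycle $c_1(M)$ has a transcendental coefficient.
For any $M$, the cycle $c_1(M)$ is the sum of a rational cycle and the boundary of the
chain
\[
\pm\frac1{6\pi}\sum_{\dim\tau=n-3}\widetilde\ph(\Lk\tau)\,\tau ,
\]
where $\widetilde\ph$ is any real lift of $\ph$ that depends only on the oriented
isomorphism class of the sphere and changes sign with the orientation.
\end{cor}

Theorem \ref{main1} is proved in \S\ref{sec-covering}. Its analytic input is Theorem
\ref{smoothing}, by which Cheeger's invariant equals the eta invariant of an explicit
smooth metric. Theorem \ref{main2} and Corollary \ref{main3} are proved in
\S\ref{sec-examples}. We make no claim about the cycles $c_k$ with $k\ge2$.

The phase is, up to a rational factor, the argument of the genus zero tau function of
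Kokotov and Korotkin \cite{KK}, whose modulus enters determinants of Laplacians; for
Belyi maps compare Kalvin \cite{Kal}. Its appearance agrees with the interpretation
of eta invariants as holonomies of determinant lines \cite{BF,Ch3}, which guided our
computation but is not used in the proofs. Singular frames were used to compute eta
invariants of hyperbolic manifolds by Yoshida \cite{Yo}.

\section{Review of geometry on piecewise spherical manifolds}

\subsection{The metric near edges and vertices}
A \emph{piecewise spherical manifold} $(L,g)$ is a closed oriented triangulated
$3$-manifold whose tetrahedra are geodesic simplices of $S^3$, glued isometrically.
The metric is smooth on the complement $L^\circ$ of the $1$-skeleton. Near an open edge
of cone angle $2\pi\gamma$ it is
\begin{equation}\label{edge}
g=dr^2+\gamma^2\sin^2r\,d\varphi^2+\cos^2r\,dz^2,\qquad\varphi\in\R/2\pi\Z,
\end{equation}
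and $O(2)$ acts isometrically in the variable $\varphi$. For a small $\rho_0>0$, the
ball of radius $\rho_0$ around a vertex with link $S$ has the metric
\begin{equation}\label{vertex}
g=d\rho^2+\sin^2\rho\;g_S .
\end{equation}
The edges at this vertex correspond to the vertices of $S$. In polar coordinates
around such a point,
$g_S=ds^2+\gamma^2\sin^2s\,d\varphi^2$, with the same $\gamma$ and $\varphi$ as in
\eqref{edge}.

\subsection{The $L^2$ de Rham complex}
We call a smooth metric on $L^\circ$ \emph{admissible} if it is quasi-isometric to $g$.
The $L^2$ forms and the minimal and maximal closed extensions of $d$ are the same for
all admissible metrics. The links of the strata are circles and $2$-spheres, so the two
extensions agree by Cheeger \cite{Ch1}. We write $d$ for this extension. Then $B$ and
$D=d+d^*$ are self-adjoint for each admissible metric.

In \S\ref{sec-steps} we write down an admissible metric that extends to a smooth metric
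on the closed manifold $L$. For that metric the usual closure of $d$ lies between the
minimal and the maximal extension, and hence equals $d$. By the min-max principle
\cite{Do}, a quasi-isometry changes the non-zero eigenvalues of $D^2$ by bounded
factors. Consequently, for every admissible metric,
\begin{equation}\label{weyl}
\#\{\text{eigenvalues of $D$ in }[-\lambda,\lambda]\}\le \mathrm{const}\cdot(1+\lambda)^3,
\end{equation}
and the non-zero eigenvalues are bounded away from zero. Both bounds are uniform in
uniformly quasi-isometric families. In particular the operator
\[
H_t:=Be^{-tB^2}=\pm*d\,e^{-tD^2}
\]
on $1$-forms is of trace class, and its trace norm decays exponentially as $t\to\infty$.

\subsection{Coloured triangulations and branched coverings}\label{sec-coloured}
A triangulation of $L$ is \emph{coloured} if its vertices are labelled by $0,1,2,3$ so
that adjacent vertices have different labels. Fix a spherical tetrahedron $\Delta$ with
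labelled vertices and identify each tetrahedron of $L$ with $\Delta$, respecting the
labels. This defines a piecewise spherical metric $g_\Delta$.

Let $L_0$ be the double of $\Delta$ along its boundary. Sending a tetrahedron to one or
the other half of $L_0$, according to its orientation, gives an orientation preserving
map $f:L\to L_0$. It is a Riemannian covering off the $1$-skeleton, and it is ramified
of some order $n_e$ along each edge $e$. We call $(f(e),n_e)$ the \emph{type} of $e$.
The manifold $L$ with the opposite orientation is again such a covering of $L_0$. It has
the same degree, and every edge has the same type.

The barycentric subdivision of a triangulation $K$ is coloured by dimension. On it the
metric $g_\ell$ equals $g_\Delta$, where $\Delta$ is a chamber of the regular tetrahedron.

\section{Locality of the heat trace asymptotics}\label{sec-local}

In this section all metrics are admissible, $\beta$ is a bounded symmetric
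endomorphism field of the cotangent bundle, and all asymptotics refer to $t\to0$.
The estimates are uniform in the compact families to which we apply them.

\subsection{The locality principle}
We use finite propagation speed in the manner of Cheeger, Gromov and Taylor \cite{CGT}.

\begin{lem}\label{locality}
Let $\iota:U\to U'$ be an isometry between open subsets of two manifolds $L$, $L'$ with
admissible metrics, which respects the regular parts. If $\beta$ has compact support
in $U$, then
\[
\Tr(\beta H_t)=\pm\Tr\big((\iota_*\beta)H'_t\big)+O(t^\infty),
\]
with the sign $+$ if $\iota$ preserves the orientation and $-$ if it reverses it.
\end{lem}

\begin{proof}
Put $F_t(\lambda)=\lambda e^{-t\lambda^2}$. The operator $H_t$ is obtained from $F_t(D)$
by restricting to $1$-forms, projecting to $2$-forms and applying $\pm*$.

Multiplication by a Lipschitz function $\chi$ preserves the domain of $D$, and
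$\|[D,\chi]\|\le\sup|d\chi|$. Hence $e^{isD}$ propagates with speed at most one. So there
is $\delta>0$ such that, for $|s|\le\delta$, the map $\iota$ intertwines the two wave groups
on forms supported in the support of $\beta$.

Write $F_t=F^0_t+F^1_t$, where the Fourier transform of $F^0_t$ is that of $F_t$ times a
fixed cutoff function supported in $(-\delta,\delta)$ and equal to $1$ near $0$. Then $\iota$
intertwines $F^0_t(D)\beta$ with the corresponding operator on $L'$. The Fourier transform
of $F_t$ is a multiple of $s\,t^{-3/2}e^{-s^2/4t}$. Therefore
$|F^1_t(\lambda)|\le C_Nt^N(1+|\lambda|)^{-4}$ for all $N$ and $t\le1$. By \eqref{weyl} the
trace norm of $F^1_t(D)$ is $O(t^\infty)$ on both manifolds. The sign comes from the Hodge
star.
\end{proof}

\subsection{Contributions from the interior and the edges}

\begin{lem}\label{interior}
Let $\beta$ be smooth, with compact support in a region where the metric is smooth. Then
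\[
t^{1/2}\Tr(\beta H_t)=c\int\langle\beta,Y\rangle+O(t),
\]
where $Y$ is the Cotton--York tensor and $c$ is a universal constant.
\end{lem}

\begin{proof}
By Lemma \ref{locality} we may assume that the metric is smooth on the closed manifold.
On the diagonal, the kernel of $H_t$ has an expansion $\sum_{j\ge0}t^{(j-4)/2}h_j$. Here
$h_j$ is a natural endomorphism field, of order $j$ in the jets of the metric, which
changes sign with the orientation \cite[Ch.~1]{Gi}.

By Weyl's theorem on invariants, $h_j$ is a combination of contractions of one volume
tensor with covariant derivatives of the curvature. Counting indices shows that $h_j=0$
for even $j$. There is no such expression of order $1$. In order $3$ the expression is
linear in $\nabla\mathrm{Ric}$, and its symmetric part is a multiple of $Y$.
\end{proof}

Near an edge we use the following special case of Lemma \ref{locality}, with $L'=L$.

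\begin{lem}\label{mirror}
If a neighbourhood of the support of $\beta$ has an orientation reversing isometry that
preserves $\beta$, then $\Tr(\beta H_t)=O(t^\infty)$. \qed
\end{lem}

\subsection{Contributions from the vertices}
The link of a vertex need not have any symmetry. As a substitute we use the classical
splitting of divergence free fields on a cone into transverse electric and transverse
magnetic modes.

\begin{lem}\label{cone}
Suppose that near a vertex with link $S$ the metric is $d\rho^2+\sin^2\rho\;g'_S$, where
$g'_S$ is quasi-isometric to $g_S$. Let $\beta=\kappa(\rho)\beta_S$, where the cutoff function
$\kappa$ is supported in this region and $\beta_S$ is independent of $\rho$ and preserves the
splitting $\R\,d\rho\oplus T^*S$. Assume that
\begin{equation}\label{cross}
\int_S\langle\beta_S\,d\xi,\,*_S\,d\xi\rangle=0
\end{equation}
for every real eigenfunction $\xi$ of the Friedrichs Laplacian of $g'_S$. Then
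$\Tr(\beta H_t)=O(t^\infty)$.
\end{lem}

\begin{proof}
By Lemma \ref{locality} we may replace $L$ by the suspension $(0,\pi)\times S$ with the
metric $d\rho^2+\sin^2\rho\;g'_S$. We show that the trace is then exactly zero.

The sphere $S$ has no harmonic $1$-forms. Hence its space of $L^2$ forms is the orthogonal
sum of the spaces
\[
E_\xi=\operatorname{span}\{\xi,\ d\xi,\ *_S\,d\xi,\ *_S\,\xi\},
\]
where $\xi$ runs over an orthonormal basis of real eigenfunctions. Let $\Pi_\xi$ be the
projection onto $E_\xi$. Let $J$ be the involution that equals $+1$ on all $\xi$, $d\xi$ and
$-1$ on all $*_Sd\xi$, $*_S\xi$. These operators preserve degrees and commute with $d_S$ and
$d_S^*$. The projections commute with $*_S$, while $J$ anticommutes with it.

Let them act on forms on the suspension through the factor $S$. They remain bounded and
self-adjoint, since the warping function depends only on $\rho$. They commute with the
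maximal extension of $d$, as one sees by testing against products of a form on
$(0,\pi)$ and a form on $S$. Hence $\Pi_\xi$ commutes with $B$ and $J$ anticommutes with $B$.
In particular
\[
\Tr(\beta H_t)=\sum_\xi\Tr(\Pi_\xi\beta\Pi_\xi H_t),\qquad JH_t=-H_tJ .
\]

On the $1$-forms in the range of $\Pi_\xi$, the two eigenspaces of $J$ consist of the forms
$a_1(\rho)\,\xi\,d\rho+a_2(\rho)\,d\xi$ and $a_3(\rho)*_Sd\xi$, respectively. The matrix elements of
$\beta$ between them are multiples of the integral \eqref{cross}. So $\Pi_\xi\beta\Pi_\xi$
commutes with $J$, and every term in the sum vanishes.
\end{proof}

\section{Stability of the eta invariant under smoothing}

\subsection{The variational formula}
For an admissible metric and $\varepsilon>0$ put
\[
\eta_\varepsilon=\frac1{\sqrt\pi}\int_\varepsilon^\infty t^{-1/2}\,\Tr H_t\,dt .
\]

\begin{prop}\label{variation}
Let $g_u$, $0\le u\le1$, be admissible metrics whose Hodge stars $*_u$ depend real
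analytically on $u$ in operator norm. Let $A_u=\dot*_u\,*_u^{-1}$, acting on $1$-forms. Then
\[
\frac{d}{du}\,\eta_\varepsilon(g_u)=-\frac2{\sqrt\pi}\;\varepsilon^{1/2}\,\Tr(A_uH_\varepsilon).
\]
\end{prop}

\begin{proof}
The closed space of exact $L^2$ $2$-forms does not depend on $u$. Neither does the compact
symmetric form $Q(d\mu,d\mu')=\pm\int\mu\wedge d\mu'$ on it. The non-zero eigenvalues of $B_u$
are the numbers $\lambda$ for which $\langle\nu,\cdot\rangle_u=\lambda\,Q(\nu,\cdot)$ has a non-zero
solution $\nu$, and $*_u\nu$ is then an eigenform.

By analytic perturbation theory \cite[Ch.~VII]{Ka} the eigenvalues and eigenforms can be
arranged in analytic branches. Differentiating the eigenvalue equation gives
$\dot\lambda=\lambda\langle A_u\mu,\mu\rangle_u$, where $\mu$ is the unit eigenform. Thus
$|\dot\lambda|\le\mathrm{const}\cdot|\lambda|$, so no branch reaches $0$ or $\infty$. By
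\eqref{weyl} we may differentiate term by term, and we find
\[
\partial_u\Tr H_t=(1+2t\,\partial_t)\Tr(A_uH_t)
=2t^{1/2}\,\partial_t\big(t^{1/2}\Tr(A_uH_t)\big).
\]
It remains to integrate against $t^{-1/2}dt$.
\end{proof}

\subsection{Smoothing the edges and the vertices}\label{sec-steps}
We modify a piecewise spherical metric $g$ in two steps.

\smallskip\noindent\emph{Step 1.}
Choose pairwise disjoint $O(2)$-invariant neighbourhoods $N_e$ of the open edges, which
have the form $\{s<s_0\}$ inside the balls $\{\rho<\rho_0\}$. Choose $O(2)$-invariant smooth
functions $\chi_e:N_e\to[0,1]$ that equal $1$ near $e$, vanish near the lateral boundary of
$N_e$, and depend only on $s$ inside the balls. For $0\le u\le1$ define $g_u$ by multiplying
the coefficient of $d\varphi^2$ on $N_e$ by $\gamma^{-2u\chi_e}$.

By \eqref{edge}, the metric $g_1$ extends smoothly across the open edges. Near a vertex it
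is $d\rho^2+\sin^2\rho\;g^1_S$, where $g^1_S$ is a smooth metric on $S$.

\smallskip\noindent\emph{Step 2.}
On each ball choose a smooth function $\Phi(\rho,x)$, $x\in S$, that vanishes near $\rho=\rho_0$
and is independent of $\rho$ near $\rho=0$. We require that $e^{2\Phi(0,\cdot)}g^1_S$ be a round
metric of curvature one, which is possible by uniformization. For $0\le u\le1$ put
\[
g_{1+u}=d\rho^2+\sin^2\rho\;e^{2u\Phi}g^1_S
\]
on the balls, and $g_{1+u}=g_1$ elsewhere.

\smallskip
All these metrics are admissible, and $g_2$ is a smooth metric on the closed manifold $L$.
We call any metric $g_2$ obtained in this way a \emph{smoothing} of $g$.

\begin{thm}\label{smoothing}
Let $(L,g)$ be a piecewise spherical $3$-manifold. Then $\eta(L,g)=\eta(L,g_2)$ for every
smoothing $g_2$ of $g$.
\end{thm}

\begin{proof}
Let $\kappa$ be a sum of radial cutoff functions, equal to $1$ near the vertices and
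supported close to them.

We first check that $\eta=\lim_{\varepsilon\to0}\eta_\varepsilon$ for $g$ and for $g_2$. For $g$ write
\[
1=\kappa+\sum_e(1-\kappa)\chi_e+(1-\kappa)\Big(1-\sum_e\chi_e\Big),
\]
and apply Lemmas \ref{cone}, \ref{mirror} and \ref{interior} to the three kinds of terms.
Condition \eqref{cross} is trivial for a scalar $\beta$, and $Y$ is trace free. Hence
$\Tr H_t=O(t^{1/2})$. For $g_2$ the same bound follows from Lemma \ref{interior}. So in both
cases the integral in \eqref{eta} converges absolutely near $s=0$.

By Proposition \ref{variation} it now suffices to show that $t^{1/2}\Tr(A_uH_t)\to0$
uniformly along both steps.

\smallskip\noindent\emph{Step 1.}
Here $A_u$ is supported in the sets $N_e$. It acts by $-\chi_e\log\gamma$ on $d\varphi$ and by
$\chi_e\log\gamma$ on the orthogonal complement. The reflection $\varphi\mapsto-\varphi$ preserves
$g_u$ and $(1-\kappa)A_u$ on $N_e$. So the contribution of $(1-\kappa)A_u$ is $O(t^\infty)$ by
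Lemma \ref{mirror}.

To $\kappa A_u$ we apply Lemma \ref{cone}. The integral \eqref{cross} is a sum, over the discs
$\{s<s_0\}$ in $S$, of multiples of
\[
\int_0^{s_0}\chi_e(s)\int_0^{2\pi}\partial_s\xi\;\partial_\varphi\xi\;d\varphi\,ds .
\]
The metric on such a disc is rotationally symmetric. Expand $\xi=\sum_m\xi_m(s)e^{im\varphi}$.
Each $\xi_m$ solves a real ordinary differential equation of second order. For $m\ne0$ it
has two solutions that behave like $s^{\pm|m|/\gamma^{1-u}}$ at $s=0$, and only the first has finite
energy. So $\xi_m$ is a constant multiple of a real function. The inner integral is a multiple
of $\sum_mm\operatorname{Im}(\xi_m'\overline{\xi_m})$, and therefore vanishes.

\smallskip\noindent\emph{Step 2.}
Now $A_u$ is $-2\Phi$ times the projection onto $d\rho$. We may assume that $\Phi$ is independent
of $\rho$ on the support of $\kappa$. Then Lemma \ref{cone} applies to $\kappa A_u$, because
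$\beta_S$ is zero on $T^*S$.

On the support of $(1-\kappa)A_u$ the metric is smooth. By Lemma \ref{interior} it is enough to
prove that $Y(\partial_\rho,\partial_\rho)=0$. Let $e_1,e_2$ be an orthonormal frame of a level set of
$\rho$, and let $\mathrm{Sch}$ be the Schouten tensor. Then $Y(\partial_\rho,\partial_\rho)$ is the
antisymmetrization of $(\nabla_{e_i}\mathrm{Sch})(e_j,\partial_\rho)$ in $i$ and $j$. The level sets are
umbilic, so the terms containing the second fundamental form are symmetric and drop out.
What remains is the exterior derivative, along the level set, of the form
$\mathrm{Ric}(\partial_\rho,\cdot)$. By the Codazzi equation this form is a multiple of the differential of
the mean curvature. Hence $Y(\partial_\rho,\partial_\rho)=0$.
\end{proof}

\section{The phase of a triangulated $2$-sphere}

Let $S$ be an oriented $2$-sphere with a triangulation coloured by three colours. As in
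\S\ref{sec-coloured}, it is a branched covering of the double of a triangle. We identify this
double with $\PP$, so that the sides lie on the real line and the corners are $0,1,\infty$.
This gives a complex structure on $S$ and a holomorphic map $f:S\to\PP$, the \emph{Belyi map}
of $S$. The edges of $S$ form the preimage of the real line.

Choose a coordinate $\zeta$ such that $\infty$ is not a vertex, and let $v_j$ be the direction of an
edge at the vertex $p_j$. Then
\begin{equation}\label{df}
df=C\prod_j(\zeta-p_j)^{k_j}\,d\zeta,\qquad k_j\in\Z\setminus\{-1\},\qquad\sum_jk_j=-2 .
\end{equation}

\begin{defn}
The phase $\ph(S)$ of the coloured sphere $S$ is the expression \eqref{phase}, formed with the
data $C$ and $k_j$ of \eqref{df}.
\end{defn}

\begin{lem}\label{phase-lemma}
The phase has the following properties.
\begin{enumerate}
\item[(i)] It does not depend on the choice of $\zeta$ and of the directions $v_j$.
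\item[(ii)] It is unchanged if $C$ and $k_j$ are taken from $f^a(f-1)^b\,df$ with $a,b\in\Q$,
instead of $df$.
\item[(iii)] It changes sign with the orientation of $S$.
\item[(iv)] There are an integer $N\ge1$ and an algebraic number $z\ne0$ such that
$N\ph(S)\equiv\arg z$.
\end{enumerate}
\end{lem}

\begin{proof}
All congruences are modulo $\pi\Q$. Let $c_j$ be the leading coefficient of $df/d\zeta$ at $p_j$.
Since $df$ is real along the edges,
\begin{equation}\label{real}
\arg c_j+(k_j+1)\arg v_j\equiv0 .
\end{equation}

(i) By \eqref{real}, $\arg v_j$ is well defined modulo $\pi\Q$. Translations of $\zeta$ change nothing.
Multiplying $\zeta$ by $\lambda$ multiplies $C$ and all $v_j$ by $\lambda$, and this preserves the phase
because $\sum k_j=-2$. If $0$ is not a vertex, the inversion $\zeta\mapsto1/\zeta$ replaces $v_j$ by
$-v_j/p_j^2$ and $C$ by $-C\prod(-p_j)^{k_j}$. The two changes cancel. Any change of coordinate is a
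composition of such steps.

(ii) Let $h$ be $f$ or $f-1$, and write $h=h(\infty)\prod(\zeta-p_j)^{m_j}$ with $\sum m_j=0$.
Multiplying the differential by $h^a$ changes the phase by $a$ times
$2\arg h(\infty)+\sum m_j\arg v_j$. We must show that this sum vanishes. Let $h_j$ be the leading
coefficient of $h$ at $p_j$. The numbers $\theta_{ij}=\arg(p_j-p_i)$ are symmetric modulo $\pi$, and
\[
\arg h_j\equiv\arg h(\infty)+\sum_{i\ne j}m_i\theta_{ij},\qquad
\arg c_j\equiv\arg C+\sum_{i\ne j}k_i\theta_{ij}.
\]
This gives a case of Weil reciprocity,
\[
\sum_j(k_j\arg h_j-m_j\arg c_j)\equiv-2\arg h(\infty).
\]
Since $h$ is real along the edges, $\arg h_j\equiv-m_j\arg v_j$. Together with \eqref{real}, this
turns the left hand side into $\sum m_j\arg v_j$, as required.

(iii) For the opposite orientation use $\bar\zeta$ and $\bar f$. Then $C$ and the $v_j$ are replaced by
their conjugates.

(iv) The coordinate can be chosen so that $f$ has algebraic coefficients \cite{SV}. Then $C$ and the
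$c_j$ are algebraic, and by \eqref{real}
\[
\ph(S)\equiv2\arg C-\sum_j\frac{k_j}{k_j+1}\arg c_j. \qedhere
\]
\end{proof}

We now compare this with the definition in the introduction. For a coloured sphere take
$a=b=-2/3$ in (ii). By the Schwarz--Christoffel formula, the resulting differential is the form
$\psi$ of the flat equilateral metric. So the two definitions agree, and the colouring plays no role.

For an arbitrary triangulated sphere $S$ consider its barycentric subdivision, with the vertices of
$S$ over $0$ and the midpoints of the edges over $1$. Take $a=-5/6$ and $b=-1/2$. The small triangles
then become Euclidean with angles $\pi/6,\pi/2,\pi/3$, and we obtain the form $\psi$ of $S$. The new
vertices have $k_j=0$. This proves the following.

\begin{cor}\label{phase-cor}
The phase \eqref{phase} is well defined, has the properties \textup{(iii)} and \textup{(iv)}, and is
invariant under barycentric subdivision. It vanishes if $S$ has an orientation reversing
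automorphism. \qed
\end{cor}

\section{Eta invariants of branched coverings}\label{sec-covering}

The aim of this section is the following statement, which allows any shape of $\Delta$.

\begin{thm}\label{coloured}
Let $L$ be a closed oriented $3$-manifold with a coloured triangulation, and let $S_w$ be the link
of the vertex $w$. Then
\[
\eta(L,g_\Delta)\equiv\frac1{6\pi}\sum_w\ph(S_w)\pmod\Q .
\]
\end{thm}

Throughout the section $L'$ is $L$ with the opposite orientation, viewed as a branched covering of
$L_0$. Objects on $L'$ carry a prime.

\subsection{Chern--Simons invariants}
Let $E$ be an oriented Euclidean bundle of rank three with a metric connection, over a closed
oriented $3$-manifold $Z$. By a \emph{frame} we mean an $SU(3)$-frame of $E\otimes\C$. Since $SU(3)$ is
$2$-connected, frames exist, and every frame given on a subcomplex extends. If $\mathsf a$ is the
connection matrix in a frame, then
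\begin{equation}\label{cs}
\cs(Z)=-\frac1{8\pi^2}\int_Z\tr\Big(\mathsf a\wedge d\mathsf a+\tfrac23\,\mathsf a^3\Big)\in\R/\Z
\end{equation}
does not depend on the frame. It is the value on $[Z]$ of the differential character $\hat p_1(E)$ of
Cheeger and Simons \cite{CS}. For the Levi-Civita connection of a smooth metric, \eqref{APS} gives
\begin{equation}\label{eta-cs}
\eta(Z)\equiv\tfrac13\cs(Z)\pmod\Q .
\end{equation}

Suppose that $E=P\oplus\R$ as a bundle with connection, where $P$ is a Hermitian line bundle. Then
$\hat p_1(E)=\hat c_1(P)^2$. Let $\mathbf e$ be a unit section of $P$ outside disjoint oriented closed curves
$\Gamma_j$, with index $-k_j$ around $\Gamma_j$. Write $\nabla\mathbf e=-ia\,\mathbf e$, and let $F$ be the smooth
$2$-form that equals $da$ off the curves. Assume that $a$ is integrable, with
$da=F+2\pi\sum k_j\delta_{\Gamma_j}$ as currents. The product formula for differential characters
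\cite{CS,HLZ} then reads
\begin{equation}\label{product}
\cs(Z)=\frac1{4\pi^2}\int_Za\wedge F-\frac1{2\pi}\sum_jk_j\operatorname{hol}(\Gamma_j),
\end{equation}
where parallel transport around $\Gamma_j$ is multiplication by $e^{i\operatorname{hol}(\Gamma_j)}$.

\subsection{A smoothing adapted to the covering}
Fix $0<\rho_2<\rho_1<\rho_0$. Let $V_w$ be the ball $\{\rho\le\rho_1\}$ at the vertex $w$, and let
$X\subset L$ be the closure of the complement of these balls. Choose the sets $N_e$ and the functions
$\chi_e$ of Step 1 on $L_0$, and pull them back to $L$ and $L'$. We call $\overline{N_e}\cap X$ the
\emph{tube} of $e$. The tubes meet the spheres $\partial V_w=S_w$ in the discs $\{s\le s_0\}$.

For each type $(e_0,n)$ fix a model tube, namely an $n$-fold cyclic branched covering of the tube of
$e_0$. For every edge of $L$ and of $L'$, choose an identification of its tube with the model that
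commutes with the projections to $L_0$. We call a structure on $X$ and $X'$ \emph{standard} if it is
pulled back from $L_0$ outside the tubes and from the models on the tubes. For example, the metric
$g_1$ is standard.

The metrics $g_S$ and $g^1_S$ on $S_w$ differ only inside the discs, where both are rotationally
symmetric. Hence they are conformally equivalent by a homeomorphism which is the identity outside the
discs and preserves $\varphi$ inside them. This homeomorphism preserves the edges of $S_w$, and on each
disc it depends only on the type. Composing it with the covering map, we obtain the Belyi map
$f_w:S_w\to\PP$, now holomorphic for $g^1_S$.

Let $g^\flat$ be a smooth metric on $S_w$, conformal to $g^1_S$, that equals $|df_w|^2$ outside the discs
and near their boundaries, and that depends only on the type inside each disc. Choose a coordinate
$\zeta$ on every link of $L$ and $L'$ as in \eqref{df}, and choose $R$ so that all their vertices satisfy
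$|\zeta|<R$. Let $g^R$ be a smooth rotationally symmetric conformal metric on $\C\cup\{\infty\}$ that is
Euclidean on $\{|\zeta|\le R\}$.

We now choose the functions $\Phi$ of Step 2, on $L$ and on $L'$, so that the smoothings have the
following properties.
\begin{enumerate}
\item[(a)] The metric is standard on $X$, and it equals $d\rho^2+g^\flat$ near $\rho=\rho_1$.
\item[(b)] The metric equals $d\rho^2+g^R$ near $\rho=\rho_2$. In the coordinates $(\rho,\zeta)$, the
\emph{caps} $\{\rho\le\rho_2\}$ are the same for all vertices of $L$ and $L'$.
\end{enumerate}
For (a) interpolate between $\sin^2\rho\;g^1_S$ and $g^\flat$ with a fixed cutoff function of $\rho$. For (b)
interpolate in the same way between $g^R$ and a fixed round metric.

\subsection{Cancellation of the interior and edge terms}
Let $\mathbf e$ be the unit tangent field on $S_w\setminus\{p_j\}$ with $df_w(\mathbf e)>0$. Outside the discs,
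$(\mathbf e,i\mathbf e,\partial_\rho)$ is a frame near $\rho=\rho_1$. It is pulled back from $L_0$, and it is
parallel by (a). Extend it to a frame on the part of $L_0$ outside the balls and tubes. Then extend
the pullback of this frame over each model tube, keeping it independent of $\rho$ near the end discs.

We have obtained standard frames on $X$ and $X'$. The two coverings have the same degree and the same
number of edges of each type. Therefore \emph{the integrals of the Chern--Simons form over $X$ and
over $X'$ are equal}.

For each vertex $w$ choose an orientation preserving diffeomorphism $h:S_w\to S'_w$ which, near each
disc, is given by the identifications with the model. The frames lift $h$ to an isomorphism of
bundles. It preserves the connections, because the connection matrix vanishes outside the discs and is
standard inside them. Over the discs the lift is the differential of $h$. So it maps $TS_w$ to $TS'_w$
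and $\mathbf e$ to $\mathbf e'$ everywhere.

Use this isomorphism to glue the tangent bundles over the closed manifold
$Z_w=V_w\cup_h(-V'_w)$. Extending the frames over the balls and adding up \eqref{cs}, we obtain
\begin{equation}\label{cancel}
\cs(L)-\cs(L')=\sum_w\cs(Z_w).
\end{equation}

\subsection{The vertex term}

\begin{prop}\label{vertex-term}
We have $\cs(Z_w)\equiv\dfrac1{2\pi}\big(\ph(S_w)-\ph(S'_w)\big)\pmod\Q$.
\end{prop}

\begin{proof}
The two caps in $Z_w$ are isometric and have opposite orientations. In a frame that agrees on them,
their contributions to \eqref{cs} cancel. So we may remove them and join the two boundary spheres by a
product cylinder with the metric $dt^2+g^R$. The new manifold $Z$ is a mapping torus, with a parameter
$t$ that runs in turn through
\begin{enumerate}
\item the shell $\{\rho_2\le\rho\le\rho_1\}$ of $V'_w$, inwards;
\item the product cylinder;
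\item the shell $\{\rho_2\le\rho\le\rho_1\}$ of $V_w$, outwards.
\end{enumerate}
It is closed up by $h$, and it is oriented by $dt$ and the complex orientation of the fibres. On each
of the three parts the metric has the form $dt^2+e^{2\Psi(t,\zeta)}|d\zeta|^2$.

\smallskip\noindent\emph{Reduction to a line bundle.}
Let $P$ be the tangent bundle of the fibres. Write the Levi-Civita connection as $\nabla^0+b$, where
$\nabla^0$ preserves the splitting $P\oplus\R\,\partial_t$ and $b$ is off-diagonal. The entries of $b$ are
$\pm\Psi_t\,\theta^i$, where $\theta^1,\theta^2$ is an orthonormal coframe of the fibres and
$\Psi_t=\partial_t\Psi$. In particular $b=0$ near the ends of the three parts. Replacing the connection by
$\nabla^0$ changes $\cs$ by a multiple of the integral of
\[
\tr\big(2\,b\wedge F^{\nabla^0}+b\wedge d^{\nabla^0}b+\tfrac23\,b^3\big).
\]
The first and last terms are traces of off-diagonal matrices. The middle term vanishes because
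$(d^{\nabla^0}\theta)^i=\Psi_t\,dt\wedge\theta^i$, so that every summand contains $\theta^i\wedge\theta^i$. We may
therefore compute $\cs(Z)$ by \eqref{product}.

\smallskip\noindent\emph{A singular section.}
The differentials $df_w$ and $df'_w$ have the same orders $k_j$ at corresponding points $p_j$ and
$p'_j=h(p_j)$. On the product cylinder join $df'_w$ to $df_w$ by a path
\[
G\,d\zeta=C(t)\prod_j\big(\zeta-p_j(t)\big)^{k_j}\,d\zeta ,
\]
with $C(t)\ne0$ and with distinct points $p_j(t)$ in $\{|\zeta|<R\}$. On the two shells let $G\,d\zeta$ be
$df'_w$ and $df_w$, respectively. Let $\mathbf e$ be the unit section of $P$ on which $G\,d\zeta$ is positive.
It is compatible with the gluing by $h$. Its singular set consists of the closed curves $\Gamma_j$ traced
out by the points $p_j(t)$, oriented by $t$, and its index around $\Gamma_j$ is $-k_j$. With $d_S$ and $*_S$
acting along the fibres,
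\[
a=d\arg G-*_Sd_S\Psi,\qquad F=-d\,(*_Sd_S\Psi).
\]

\smallskip\noindent\emph{The integral.}
On the shells $G$ is independent of $t$, so $a=-*_Sd_S(\Psi-\log|G|)$ has no $dt$-component. Hence
\[
a\wedge F=\pm\,dt\wedge d_S(\Psi-\log|G|)\wedge d_S\Psi_t .
\]
Here $\Psi_t$ is a smooth function on the fibre, and $\Psi-\log|G|$ is a function on the fibre with only
logarithmic singularities. The integral over each fibre is zero by Stokes' theorem.

On the product cylinder, $F$ is the curvature form of $g^R$. It is rotationally symmetric, is supported
in $\{|\zeta|\ge R\}$, and has total mass $4\pi$. On this set $\partial_t\arg G$ is harmonic, also at infinity,
where its value is $\partial_t\arg C(t)$. By the mean value property,
\[
\frac1{4\pi^2}\int_Za\wedge F\equiv\frac1{2\pi}\cdot2\,(\arg C-\arg C')\pmod\Z ,
\]
where $C$ and $C'$ are the constants in \eqref{df} for $f_w$ and $f'_w$.

\smallskip\noindent\emph{The holonomies.}
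Let $v_j$ be the direction of an edge at $p_j$. Then $v'_j=dh(v_j)$ is the direction of an edge at $p'_j$,
since $f'_w\circ h=f_w$ near $p_j$. The form $*_Sd_S\Psi$ vanishes along $\Gamma_j$, because the curve is
vertical on the shells and stays in the Euclidean region on the cylinder. So parallel transport through
the three parts preserves the argument of a tangent vector in the coordinate $\zeta$. It takes $v'_j$ to a
positive multiple of $e^{i(\arg v'_j-\arg v_j)}v_j$. Applying $dh$ we find
$\operatorname{hol}(\Gamma_j)=\arg v'_j-\arg v_j$.

Inserting both results into \eqref{product} gives
\[
2\pi\cs(Z)\equiv\Big(2\arg C+\sum_jk_j\arg v_j\Big)-\Big(2\arg C'+\sum_jk_j\arg v'_j\Big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{coloured}]
We have $\eta(L',g_\Delta)=-\eta(L,g_\Delta)$ and $\ph(S'_w)=-\ph(S_w)$. Theorem \ref{smoothing}, together with
\eqref{eta-cs}, \eqref{cancel} and Proposition \ref{vertex-term}, yields
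\[
2\,\eta(L,g_\Delta)\equiv\frac13\big(\cs(L)-\cs(L')\big)\equiv\frac1{3\pi}\sum_w\ph(S_w)\pmod\Q. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{coloured} to the barycentric subdivision of $K$. The link of an original vertex $v$
is the barycentric subdivision of $\Lk v$. The link of the barycentre of a simplex $\sigma$ of positive
dimension has an orientation reversing automorphism, induced by exchanging two vertices of $\sigma$. The
formula and the last assertion now follow from Corollary \ref{phase-cor}.

By the same corollary, $\eta(K,g_\ell)$ differs by a rational number from a rational multiple of
$x=\frac1\pi\arg z$, for some algebraic $z\ne0$. Then $e^{2\pi ix}=z/\bar z$ is algebraic. By the
Gelfond--Schneider theorem \cite{Ba}, $x$ is rational or transcendental.
\end{proof}

\section{Irrationality of Cheeger's formula}\label{sec-examples}

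\subsection{Twisted subdivisions of the tetrahedron}
Let $\omega=e^{2\pi i/3}$, and triangulate $\C$ by the equilateral triangles of side one with vertices in
$\Z[\omega]$. For $0\ne\alpha\in\Z[\omega]$ let $G_\alpha$ be the group generated by $z\mapsto-z$ and the
translations in $2\alpha\Z[\omega]$. The quotient $S_\alpha=\C/G_\alpha$ is a simplicial $2$-sphere with
$2|\alpha|^2+2$ vertices. Four of them have valence $3$ and the others have valence $6$. These are the
classical Goldberg--Coxeter subdivisions of the tetrahedron $S_1$; compare \cite{Th}.

\begin{lem}\label{twist}
We have $\ph(S_\alpha)\equiv6\arg\alpha$.
\end{lem}

\begin{proof}
Multiplication by $\alpha$ induces a conformal isomorphism $S_1\to S_\alpha$. Use it to put the same coordinate
$\zeta$ on both spheres. The vertices of valence $3$ then coincide and have $k_j=-1/2$. All other vertices
have $k_j=0$.

The form $\psi$ of $S_\alpha$ is $\alpha$ times that of $S_1$, so $\arg C$ increases by $\arg\alpha$. In the flat
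coordinate $z$ of $S_1$, the edges of $S_\alpha$ are turned by $-\arg\alpha$. Near a vertex of valence $3$, the
function $\zeta-p_j$ is to leading order a multiple of $(z-z_j)^2$. So $\arg v_j$ decreases by $2\arg\alpha$.
Hence
\[
\ph(S_\alpha)-\ph(S_1)\equiv2\arg\alpha+4\cdot\big(-\tfrac12\big)(-2\arg\alpha)=6\arg\alpha .
\]
Finally $\ph(S_1)=0$, since the tetrahedron has a mirror symmetry.
\end{proof}

\subsection{An explicit $3$-sphere}

\begin{proof}[Proof of Theorem \ref{main2} (i)]
Take $\alpha=3+\omega$. It has norm $7$ and argument $\arctan(\sqrt3/5)$.

Deleting the edges parallel to $\omega$ turns the triangulation of $\C$ into a tiling by rhombi with sides $1$
and $\omega^2$. Inserting the other diagonals gives a second triangulation, whose triangles have the edge
vectors
\[
e_1=1,\qquad e_2=-\omega^2,\qquad e_3=\omega^2-1 .
\]
Let $S^\sharp$ be its quotient by $G_\alpha$. Under the map $\Z[\omega]\to\Z[\omega]/(\alpha)=\Z/7$, which sends $\omega$
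to $4$, the vectors $e_1,e_2,e_3$ go to $1,-2,1$. So the linear involution that exchanges $e_1$ and $e_3$
preserves $\alpha\Z[\omega]$. It induces an orientation reversing automorphism of $S^\sharp$.

Start with the cone over $S_\alpha$. To each of the $14$ rhombi attach a tetrahedron along its two triangles.
Two lattice points can be equivalent under $G_\alpha$ only if their difference lies in $2\Z[\omega]$, so each
rhombus has four distinct vertices and is an embedded disc. The result is therefore a ball, with boundary
$S^\sharp$. Adding the cone over $S^\sharp$ gives a $3$-sphere made of $70$ tetrahedra, each with four distinct
vertices. Its barycentric subdivision $K$ is a combinatorial $3$-sphere.

The links in $K$ are as follows.
\begin{enumerate}
\item At the two apices they are the barycentric subdivisions of $S_\alpha$ and $S^\sharp$.
\item At the barycentre of a cell of positive dimension there is a mirror symmetry, as in the proof of
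Theorem \ref{main1}.
\item At the image of a lattice point $x$ there is also a mirror symmetry. Indeed, the reflection of $\C$ in
the line $x+\R\omega$ preserves the rhombi and both triangulations. It also commutes with the stabilizer of
$x$ in $G_\alpha$, which is trivial or generated by the point reflection at $x$.
\end{enumerate}
So only $S_\alpha$ contributes. For one of the two orientations of $K$, Theorem \ref{main1} and Lemma
\ref{twist} give $\eta(K,g_\ell)\equiv\frac1\pi\arg\alpha$. The quotient $\alpha/\bar\alpha=(8+5\omega)/7$ is not an algebraic
integer, hence not a root of unity. So $\eta(K,g_\ell)$ is irrational, and therefore transcendental.
\end{proof}

\subsection{Spheres associated with flips}
The following construction is the one used by Gaifullin \cite{Ga1} to study local formulae.

\begin{proof}[Proof of Theorem \ref{main2} (ii) and (iii)]
Let $S$ and $S^+$ be simplicial $2$-spheres that differ by flipping one edge. The cone over $S$, the
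tetrahedron spanned by the two diagonals, and the cone over $S^+$ form a combinatorial $3$-sphere
$K(S,S^+)$. It has two more vertices than $S$.

The apices have links $S$ and $S^+$, with opposite orientations. At a vertex of the flipped quadrilateral,
the link consists of one triangle and the cones over two polygons, which arise from each other by
subdividing one side. At any other vertex the link is a bipyramid. All links of these last two kinds have a
mirror symmetry. Hence, for a suitable orientation,
\[
6\pi\,\eta\big(K(S,S^+),g_\ell\big)\equiv\ph(S)-\ph(S^+).
\]

By Wagner's theorem \cite{Wa}, a sequence of flips joins $S_\alpha$, for $|\alpha|>1$, to the bipyramid with the
same number of vertices. The bipyramid has phase zero. Summing along the sequence, we find that
$\frac1\pi\arg\alpha$ is congruent modulo $\Q$ to a sum of eta invariants of combinatorial $3$-spheres with
$2|\alpha|^2+4$ vertices. For $\alpha=3+\omega$ one of the summands must be irrational, which proves (ii).

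For each prime $p\equiv1\bmod3$ choose $\alpha_p\in\Z[\omega]$ of norm $p$. By unique factorization in $\Z[\omega]$, no
non-trivial product of powers of the numbers $\alpha_p/\bar\alpha_p$ is a root of unity. So the numbers
$\frac1\pi\arg\alpha_p$ are linearly independent in $\R/\Q$. This proves (iii).
\end{proof}

\subsection{Cheeger's cycle}

\begin{proof}[Proof of Corollary \ref{main3}]
Let $K$ be the sphere of Theorem \ref{main2} (i). The join of $K$ with the boundary of an $(n-3)$-simplex is
a combinatorial $n$-sphere. A facet $\sigma$ of that simplex has dimension $n-4$ and link $K$. Form the connected
sum with any combinatorial triangulation of the given manifold, along an $n$-simplex that does not contain
$\sigma$. The link of $\sigma$ is still $K$, so its coefficient in $c_1(M)$ is transcendental.

For the second assertion, let $\sigma$ be any $(n-4)$-simplex of any $M$. The $(n-3)$-simplices $\tau\supset\sigma$
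correspond to the vertices $v$ of $\Lk\sigma$, and $\Lk\tau$ is the link of $v$ in $\Lk\sigma$. Hence the coefficient of
$\sigma$ in the boundary of $\sum_\tau\widetilde\ph(\Lk\tau)\,\tau$ is $\pm\sum_v\widetilde\ph(\Lk v)$, with a sign that depends
only on $n$ and the orientation conventions. Theorem \ref{main1} completes the proof.
\end{proof}

\section{Open problems and future research directions}

\subsection{The higher $L$-classes}
We expect that the cycles $c_k(M)$ with $k\ge2$ are also irrational in general. Our proof does not extend to
them. It uses that the link of a vertex is a surface, both in Lemma \ref{cone} and through uniformization.

\subsection{The rational part of the eta invariant}
Theorem \ref{main1} determines $\eta(K,g_\ell)$ only modulo $\Q$, although Theorem \ref{smoothing} is exact. It
would be interesting to find a natural real lift of the phase, and to compare the resulting rational cycle
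with the formula of Gaifullin \cite{Ga1}.

\subsection{Links of higher genus}
If the vertex links are surfaces of positive genus, the definition of $\eta$ requires ideal boundary
conditions. One may ask for an analogue of Theorem \ref{main1} in this case, in which the periods of the Belyi
curves should appear.

\end{document}
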